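\documentclass[fleqn,preprint,3p,a4paper]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\mk}{\mathord{\mathsf{K}}}
\newcommand{\ii}{\operatorname{int}}

\begin{document}

\begin{frontmatter}
\title{Fr\'echet powers, well-filtered spaces and sobriety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu, Shen, Xi and Zhao proved that first countable well-filtered spaces are sober. We weaken first countability to the assumption that the countable power of the space is Fr\'echet. More generally, a well-filtered space is sober if it has a network of compact saturated sets whose countable power is Fr\'echet in the upper Vietoris topology. This one theorem covers the first countable, core compact and compactly Choquet-complete cases. For Scott spaces of dcpos it is enough that the finite powers be Fr\'echet. For general spaces, a well-filtered non-sober space with Fr\'echet finite powers exists if and only if some space has Fr\'echet finite powers and a non-Fr\'echet countable power; this happens under $\mathfrak p=\mathfrak c$. In ZFC we construct a well-filtered non-sober Fr\'echet space whose countable subspaces are metrizable, and a dcpo whose Scott space is Fr\'echet, well-filtered and non-sober.
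\end{abstract}
\end{frontmatter}

\section{Introduction}

Sober spaces are well-filtered, and conditions for the converse have been much studied in domain theory and non-Hausdorff topology. Xu, Shen, Xi and Zhao \cite[Theorems 4.1 and 4.2]{XSXZ} proved that irreducible closed sets are directed in a first countable $\omega$-well-filtered space, so that first countable $\omega$-well-filtered $d$-spaces are sober. They later showed that first countable $T_0$ spaces are well-filtered determined \cite{XSXZ2}. Well-filtered spaces are also sober when they are core compact \cite{LWX,XSXZ} or compactly Choquet-complete \cite[Proposition 15.4]{CCC}, and an $\omega$-well-filtered space with a Fr\'echet sobrification is sober (see the introduction of \cite{He2}). Closest to our work, He proved that a \emph{coherent} $\omega$-well-filtered $d$-space $X$ is sober if $X\times X$ is Fr\'echet \cite{He1}, or merely sequential \cite{He2}. An example of Xu and Ji \cite{XuJi} shows that the sequential version needs coherence.

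In this paper we prove that the theorems of \cite{XSXZ} just quoted hold whenever the countable power $X^\omega$ is Fr\'echet (Theorems \ref{directed} and \ref{main}). No coherence is assumed, and the result applies to all bisequential spaces and all $W$-spaces. We then replace points by compact saturated sets. If a $T_0$ space has a network of such sets with Fr\'echet countable power, then it is well-filtered determined, and so it is sober as soon as it is well-filtered (Theorem \ref{network}). The first countable, core compact and compactly Choquet-complete cases all arise from first countable networks. For Scott spaces of dcpos, we show that the hypothesis on $X^\omega$ follows from the same hypothesis on the finite powers (Theorem \ref{scottpowers}).

The last two sections concern the exponent $\omega$. Under $\mathfrak p=\mathfrak c$, hence under Martin's axiom, there is a countable well-filtered non-sober $T_1$ space all of whose finite powers are Fr\'echet. So coherence cannot be removed from the theorem of \cite{He1} by a proof in ZFC. We do not obtain this example in ZFC, but we show that its existence is equivalent to that of a space with Fr\'echet finite powers and a non-Fr\'echet countable power (Theorem \ref{equiv}). For the exponent $1$ we give counterexamples in ZFC, one of them a Scott space (Theorems \ref{zfc} and \ref{zfcdcpo}).

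\section{Preliminary}

In this section we fix terminology; see \cite{redbook} for background.

A $T_0$ space $X$ is ordered by specialization, so $\overline{\{x\}}=\da x$. A nonempty set $A\subseteq X$ is \emph{irreducible} if $U\cap V$ meets $A$ whenever the open sets $U$ and $V$ do. The space is \emph{sober} if all irreducible closed sets have the form $\da x$. It is a \emph{$d$-space} if it is a dcpo whose open sets are Scott open. The Scott space of a dcpo $P$ is written $\Sigma P$.

Let $\mk(X)$ be the set of nonempty compact saturated subsets of $X$. The \emph{Smyth power space} $P_S(X)$ is $\mk(X)$ with the base $\Box U=\{K: K\subseteq U\}$, $U$ open. The map $x\mapsto\ua x$ embeds $X$ in $P_S(X)$. A $T_0$ space is \emph{well-filtered} (resp., \emph{$\omega$-well-filtered}) if every open set containing the intersection of a filtered (resp., countable filtered) family $\mathcal Q\subseteq\mk(X)$ contains a member of $\mathcal Q$. Equivalently, a closed set that meets all members of such a family meets $\bigcap\mathcal Q$. In that case $\bigcap\mathcal Q\in\mk(X)$. Sober spaces are well-filtered, and well-filtered spaces are $d$-spaces.

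Following \cite{XSXZ3}, $X$ is \emph{well-filtered determined} if for every irreducible closed set $A$ and every continuous $f:X\to Y$ with $Y$ well-filtered, $\overline{f(A)}$ is the closure of a point. Taking $f$ to be the identity shows that such a space is sober if it is well-filtered.

\begin{lemma}[\cite{HK}]\label{rudin}
Let $\mathcal Q\subseteq\mk(X)$ be filtered. A closed set meeting all members of $\mathcal Q$ contains a minimal closed set with this property, and the latter is irreducible.
\end{lemma}

A space is \emph{Fr\'echet} if each point of $\overline A$ is a limit of a sequence in $A$, for every subset $A$. It is \emph{countably tight} if each point of $\overline A$ is in the closure of a countable subset of $A$. No separation axiom is implied, and a sequence may have many limits.

A \emph{pseudo-intersection} of a family of sets is an infinite set $S$ such that $S\setminus A$ is finite for each member $A$. The cardinal $\mathfrak p$ is the least size of a filter base of infinite subsets of $\omega$ without a pseudo-intersection. It is regular, $\omega_1\le\mathfrak p\le\mathfrak c$, and Martin's axiom implies $\mathfrak p=\mathfrak c$ (see \cite{Blass}).

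\section{$\omega$-well-filtered spaces with Fr\'echet countable power}

The proof of \cite[Theorem 4.1]{XSXZ} uses neighborhood bases to build a sequence with compact tails; related sequences appear in the characterization of $\omega$-well-filtered spaces in \cite{MJSL}. In this section we isolate the property of that sequence and obtain it without neighborhood bases.

\begin{definition}
A sequence is \emph{self-convergent} if it converges to each of its own terms. A $T_0$ space has the \emph{common limit property} if, for every irreducible closed set $A$ and every countable $C\subseteq A$, some self-convergent sequence in $A$ converges to all points of $C$.
\end{definition}

\begin{remark}\label{soberclp}
A sober space has this property: use the constant sequence at the greatest element of $A$. So does a space with a Fr\'echet sobrification, since then some sequence in $A$ converges to all points of $A$.
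\end{remark}

\begin{lemma}\label{hull}
Suppose that $X\times X$ is countably tight and $A\subseteq X$ is irreducible. Then every countable subset of $A$ is contained in a countable irreducible subset of $A$.
\end{lemma}

\begin{proof}
For $a,b\in A$, irreducibility says that $(a,b)$ is in the closure of $\{(x,x):x\in A\}$. Choose a countable $E(a,b)\subseteq A$ with $(a,b)$ in the closure of $\{(x,x):x\in E(a,b)\}$. Starting from a nonempty countable $B_0\subseteq A$, put
$$B_{n+1}=B_n\cup\bigcup_{a,b\in B_n}E(a,b),\qquad B=\bigcup_{n}B_n .$$
If open sets $U,V$ contain $a,b\in B$ respectively, then $U\cap V$ meets $E(a,b)\subseteq B$. So $B$ is irreducible.
\end{proof}

\begin{proposition}\label{clp}
A $T_0$ space $X$ has the common limit property in each of the following cases:
\begin{enumerate}[\rm (1)]
\item $X^\omega$ is Fr\'echet.
\item $X\times X$ is countably tight, and every countable subspace of $X$ has character less than $\mathfrak p$.
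\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $X\times X$ is countably tight. By Lemma \ref{hull}, it suffices to show that a countable irreducible set $B=\{b_i:i<\omega\}$ contains a sequence converging to all points of $B$.

(1) Finitely many open sets meeting $B$ have a common point in $B$. Hence $(b_i)_{i<\omega}$ is in the closure of $\{(x,x,\ldots):x\in B\}$ in $X^\omega$. So there are $x_n\in B$ with $(x_n,x_n,\ldots)\to(b_i)_{i<\omega}$, that is, $x_n\to b_i$ for every $i$.

(2) The nonempty open subsets of the subspace $B$ generate a filter with a base of size less than $\mathfrak p$. If this filter has a finite member, it is principal, and a constant sequence works. Otherwise enumerate a pseudo-intersection injectively.
\end{proof}

The next lemma is stated for compact sets and continuous maps, as it will be needed in that form in Section \ref{secnet}.

\begin{lemma}\label{key}
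Let $A$ be a closed subset of a $T_0$ space $X$, and let $f:X\to Y$ be continuous with $Y$ $\omega$-well-filtered. For a self-convergent sequence $s=(K_n)$ in $P_S(X)$ whose terms all meet $A$, put
$$Q_n=\bigcup_{j\ge n}K_j,\qquad R(s)=\bigcap_n\ua f(A\cap Q_n).$$
\begin{enumerate}[\rm (1)]
\item $R(s)\in\mk(Y)$, and $R(s)$ meets $\overline{f(A)}$.
\item If $s$ converges to $K\in\mk(X)$, then $R(s)\subseteq\ua f(A\cap K)$.
\item $\bigcap_n\ua f(A\cap K_n)\subseteq R(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given an open cover of $Q_n$, finitely many of its members cover $K_n$. Since $s$ converges to $K_n$, they cover all but finitely many $K_j$, and the remaining $K_j$ are compact. So $Q_n$ is compact. The sets $\ua f(A\cap Q_n)$ thus form a decreasing sequence in $\mk(Y)$, and each meets $\overline{f(A)}$. Now use $\omega$-well-filteredness.

(2) Let $V\supseteq f(A\cap K)$ be open. The open set $f^{-1}(V)\cup(X\setminus A)$ contains $K$, hence some $Q_n$. Therefore $R(s)\subseteq\ua f(A\cap Q_n)\subseteq V$. The intersection of all such $V$ is $\ua f(A\cap K)$.

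(3) This follows from $K_n\subseteq Q_n$.
\end{proof}

\begin{theorem}\label{directed}
Let $X$ be an $\omega$-well-filtered space with the common limit property, for instance one for which $X^\omega$ is Fr\'echet. Then every countable subset of an irreducible closed set $A$ has an upper bound in $A$. In particular, $A$ is directed.
\end{theorem}

\begin{proof}
Let $C\subseteq A$ be countable, and let $(x_n)$ be a self-convergent sequence in $A$ converging to all points of $C$. Apply Lemma \ref{key} to $s=(\ua x_n)$ and the identity map. There is a point $y\in R(s)\cap A$, and $R(s)\subseteq\ua c$ for every $c\in C$. So $y$ is an upper bound of $C$.
\end{proof}

\begin{theorem}\label{main}
A $T_0$ space is sober if and only if it is an $\omega$-well-filtered $d$-space with the common limit property. In particular, if $X$ is a $T_0$ space and $X^\omega$ is Fr\'echet, then the following conditions are equivalent:
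\begin{enumerate}[\rm (1)]
\item $X$ is sober.
\item $X$ is well-filtered.
\item $X$ is an $\omega$-well-filtered $d$-space.
\end{enumerate}
\end{theorem}

\begin{proof}
We have (1) $\Rightarrow$ (2) $\Rightarrow$ (3) for every space, and sober spaces have the common limit property by Remark \ref{soberclp}. In a $d$-space, a directed closed set contains its supremum and so is the closure of a point. The remaining implications now follow from Theorem \ref{directed} and Proposition \ref{clp}.
\end{proof}

Bisequential spaces \cite{Michael} and $W$-spaces \cite{Gr76} are Fr\'echet, and both classes are closed under countable products. The proofs of these facts involve only neighborhood filters and use no separation axiom. Together with Proposition \ref{clp}(2), this gives the following.

\begin{corollary}\label{classes}
An $\omega$-well-filtered $d$-space $X$ is sober if it is bisequential, or if it is a $W$-space, or if $X\times X$ is countably tight and all countable subspaces of $X$ have character less than $\mathfrak p$.
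\end{corollary}

\section{Networks of compact saturated sets}\label{secnet}

In this section we impose the convergence condition on a family of compact sets instead of on the points. A family $\mathcal N\subseteq\mk(X)$ is a \emph{network} if, whenever $U$ is open and $x\in U$, there is $K\in\mathcal N$ with $x\in K\subseteq U$. We regard $\mathcal N$ as a subspace of $P_S(X)$. The network $\{\ua x:x\in X\}$ is a copy of $X$.

\begin{theorem}\label{network}
Suppose that a $T_0$ space $X$ has a network $\mathcal N\subseteq\mk(X)$ with the common limit property, for instance one for which $\mathcal N^\omega$ is Fr\'echet. Then $X$ is well-filtered determined. Hence $X$ is sober if and only if it is well-filtered.
\end{theorem}

\begin{proof}
Let $A$ be an irreducible closed set, and let $f:X\to Y$ be continuous with $Y$ well-filtered. Put $\mathcal A=\{K\in\mathcal N:K\cap A\ne\emptyset\}$.

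Claim 1: $\mathcal A$ is an irreducible closed subset of $\mathcal N$.

It is nonempty, and it is the complement of $\Box(X\setminus A)$. If $\Box U$ and $\Box V$ meet $\mathcal A$, then $U$ and $V$ meet $A$, so there is $x\in U\cap V\cap A$. Any $K\in\mathcal N$ with $x\in K\subseteq U\cap V$ lies in $\mathcal A\cap\Box U\cap\Box V$.

Let $\mathcal S$ be the set of self-convergent sequences in $\mathcal A$, and define $R(s)$ for $s\in\mathcal S$ as in Lemma \ref{key}.

Claim 2: $\{R(s):s\in\mathcal S\}$ is filtered.

The set $\mathcal S$ contains the constant sequences. Given $s,t\in\mathcal S$, Claim 1 and the common limit property provide $u\in\mathcal S$ converging to every term of $s$ and of $t$. By Lemma \ref{key}(2) and (3), $R(u)\subseteq R(s)\cap R(t)$.

By Lemma \ref{key}(1) and well-filteredness, there is a point $y\in\overline{f(A)}\cap\bigcap_{s\in\mathcal S}R(s)$. Let $a\in A$, and let $V$ be an open neighborhood of $f(a)$. Choose $K\in\mathcal N$ with $a\in K\subseteq f^{-1}(V)$, and let $s$ be the constant sequence at $K$. Then $y\in R(s)\subseteq V$. Thus $f(a)\le y$ for all $a\in A$, and $\overline{f(A)}=\da y$.
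\end{proof}

Say that $K\in\mk(X)$ has \emph{countable character} if it has a countable base $(U_n)$ of open neighborhoods. Then $(\Box U_n)$ is a neighborhood base at $K$ in $P_S(X)$. A network of such sets is first countable, and so is its countable power.

\begin{corollary}\label{pct}
If the compact saturated sets of countable character form a network of a $T_0$ space $X$, then $X$ is well-filtered determined. In particular, $X$ is sober if it is well-filtered.
\end{corollary}

\begin{remark}
Corollary \ref{pct} contains three known theorems.
\begin{enumerate}[\rm (1)]
\item In a first countable space, every $\ua x$ has countable character.
\item A well-filtered core compact space is locally compact \cite[Section 3]{XSXZ}. Given $x\in U$, choose $K_n\in\mk(X)$ with $x\in\ii K_{n+1}\subseteq K_{n+1}\subseteq\ii K_n\subseteq U$. Then $\bigcap_nK_n$ is compact and has the neighborhood base $(\ii K_n)$.
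\item In a compactly Choquet-complete space \cite{BGJL}, the second player in the strong Choquet game can ensure that the open sets played form a neighborhood base of a compact saturated set. Let the first player start with $(x,U)$ and keep playing the point $x$. The resulting compact set contains $x$ and lies in $U$. The proof of \cite[Proposition 15.4]{CCC} also ends by intersecting a filtered family of compact sets, obtained there from a strategy in this game.
\end{enumerate}
The hypothesis is strictly weaker than these three: it holds for $\mathbb Q\times[0,1]^{\omega_1}$, which has none of the three properties.
\end{remark}

\begin{example}
In Corollary \ref{pct}, ``well-filtered'' cannot be replaced by ``$\omega$-well-filtered $d$-space''. Let $X$ be the set $\omega_1$, whose closed sets are $X$ and the compact subsets of the ordinal space $\omega_1$. It is $T_1$ and irreducible, hence a non-sober $d$-space. Its compact sets are exactly the closed subsets of the ordinal space. So $X$ is $\omega$-well-filtered, because the ordinal space is countably compact. The complements of the bounded clopen subsets of the ordinal space form a base of compact open sets of $X$, and these have countable character.
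\end{example}

\section{Fr\'echet powers of Scott spaces}

In this section we show that for Scott spaces only the finite powers need to be checked. Throughout, $P$ is a dcpo, and powers of $\Sigma P$ carry the product topology. The first lemma is due to He; we include its proof.

\begin{lemma}[{\cite[Lemma 3.1]{He3}}]\label{lower}
If $x_k\to x$ in $\Sigma P$, then $x$ is in the closure of $L=\{d: d\le x_k\text{ for infinitely many }k\}$.
\end{lemma}

\begin{proof}
Suppose $x\notin\overline L$. Choose $N$ with $x\not\le x_k$ for $k\ge N$, and put $G=\overline L\cup\bigcup_{k\ge N}\da x_k$. Let $D\subseteq G$ be directed. If $D\subseteq\overline L$, then $\bigvee D\in\overline L$. If $d\in D\setminus\overline L$, then the cofinal set $D\cap\ua d$ lies in finitely many of the sets $\da x_k$, $k\ge N$, and again $\bigvee D\in G$. So $G$ is closed. It contains a tail of the sequence but not $x$, a contradiction.
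\end{proof}

The next lemma adapts a familiar argument about strongly Fr\'echet spaces (cf.\ \cite{Michael}).

\begin{lemma}\label{strong}
Suppose that $\Sigma P\times\Sigma P$ is Fr\'echet and $x\in\overline{A_n}$ for all $n<\omega$. Then there are $n_0<n_1<\cdots$ and $a_j\in A_{n_j}$ with $a_j\to x$.
\end{lemma}

\begin{proof}
If $P$ has no strictly increasing sequence, then $\ua x$ is open, and we take $a_n\in A_n\cap\ua x$. Otherwise let $t_0<t_1<\cdots$ and $t=\bigvee_nt_n$. The point $(x,t)$ is in the closure of $\bigcup_nA_n\times\{t_n\}$, so it is the limit of a sequence $(a_j,t_{n_j})$ with $a_j\in A_{n_j}$. Each $\da t_m$ is closed and misses $t$, so $n_j\to\infty$. Pass to a subsequence.
\end{proof}

\begin{theorem}\label{scottpowers}
If every finite power of $\Sigma P$ is Fr\'echet, then $(\Sigma P)^\omega$ is Fr\'echet. In that case $\Sigma P$ is sober if and only if it is $\omega$-well-filtered.
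\end{theorem}

\begin{proof}
Claim: Let $I\subseteq\omega$ be infinite, and for $n\in I$ let $(x_{n,k})_{k\in M_n}$ converge to $x$, where $M_n\subseteq\omega$ is infinite. Then there are an infinite $I'\subseteq I$ and infinite sets $M'_n\subseteq M_n$ $(n\in I')$ such that each neighborhood of $x$ contains $\{x_{n,k}:k\in M_n'\}$ for all but finitely many $n\in I'$.

Let $L_n$ be the set of elements lying below $x_{n,k}$ for infinitely many $k\in M_n$. By Lemmas \ref{lower} and \ref{strong}, there are $n_0<n_1<\cdots$ in $I$ and $d_j\in L_{n_j}$ with $d_j\to x$. Take $I'=\{n_j:j<\omega\}$ and $M'_{n_j}=\{k\in M_{n_j}:d_j\le x_{n_j,k}\}$. Since open sets are upper sets, the claim follows.

We finish with the diagonal argument used for $\alpha_3$-spaces (cf.\ \cite{Nogura}). Let $y$ be in the closure of $Y\subseteq(\Sigma P)^\omega$. For each $n$, choose a sequence $(y^{n,k})_k$ in $Y$ converging to $y$ in the coordinates $0,\ldots,n$. Apply the claim to the coordinates $i=0,1,\ldots$ in turn. This gives infinite sets $I_0\supseteq I_1\supseteq\cdots$ with $\min I_i\ge i$, and infinite sets $M_n^i$ $(n\in I_i)$ decreasing in $i$, with the following property: each neighborhood of $y_i$ contains $\{y_i^{n,k}:k\in M^i_n\}$ for all but finitely many $n\in I_i$. Choose $m_0<m_1<\cdots$ with $m_j\in I_j$, and choose $k_j\in M^j_{m_j}$. For $j\ge i$ we have $m_j\in I_i$ and $k_j\in M^i_{m_j}$. Hence $y^{m_j,k_j}\to y$ in every coordinate.

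The last assertion follows from Theorem \ref{main}, since $\Sigma P$ is a $d$-space.
\end{proof}

Chen, Kou and Yang proved that a countable dcpo with a first countable Scott space is quasicontinuous (see \cite{He3}), and He \cite{He3} showed that a countable Fr\'echet Scott space need not be sober. The two lemmas above show that a Fr\'echet square is enough.

\begin{proposition}\label{countable}
If $P$ is countable and $\Sigma P\times\Sigma P$ is Fr\'echet, then $P$ is quasicontinuous, and so $\Sigma P$ is sober.
\end{proposition}

\begin{proof}
Let $U=\{u_n:n<\omega\}$ be open and $x\in U$. Put $A_n=P\setminus\ua\{u_0,\ldots,u_n\}$. If $x\in\overline{A_n}$ for all $n$, then Lemma \ref{strong} gives a sequence converging to $x$ such that no element of $U$ is below infinitely many terms. This contradicts Lemma \ref{lower}. Hence $x\in\ii\ua F$ for some finite $F\subseteq U$. This property characterizes quasicontinuous dcpos, and their Scott spaces are sober (see \cite[Section III-3]{redbook}).
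\end{proof}

\begin{question}
If $\Sigma P$ is well-filtered and $\Sigma P\times\Sigma P$ is Fr\'echet, must $\Sigma P$ be sober?
\end{question}

\section{Well-filtered spaces with Fr\'echet finite powers}

In this section we determine when $X^\omega$ can be replaced by the finite powers in Theorem \ref{main}.

\begin{definition}
A \emph{filter chain} is an increasing sequence $\mathfrak F=(\mathcal F_n)_{n<\omega}$ of proper filters on $\omega$ containing the cofinite sets. It is \emph{tall} if $\bigcup_n\mathcal F_n$ has no pseudo-intersection. It is \emph{Fr\'echet} if the following holds for all $k\ge1$ and $n_1,\ldots,n_k$: if $Y\subseteq\omega^k$ meets every box $A_1\times\cdots\times A_k$ with $A_i\in\mathcal F_{n_i}$, then $Y$ contains a sequence whose $i$th coordinate is eventually in each member of $\mathcal F_{n_i}$, for every $i$.
\end{definition}

Call a nonempty set $U\subseteq\omega$ open if $U\in\mathcal F_{\min U}$. The minimum of a union of such sets is the minimum of one of them, so the union is open. If $U$ and $V$ are such sets and $m=\max(\min U,\min V)$, then $U\cap V\in\mathcal F_m$, so $U\cap V$ is nonempty and open. We obtain an irreducible $T_1$ space $X_{\mathfrak F}$, which is therefore not sober. Every neighborhood of $m$ belongs to $\mathcal F_m$, and the sets
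$$N(m,A)=\{m\}\cup\{j\in A:j>m\},\qquad A\in\mathcal F_m,$$
form a base of open neighborhoods of $m$.

\begin{lemma}\label{chainspace}
Let $\mathfrak F$ be a filter chain.
\begin{enumerate}[\rm (1)]
\item If $\mathfrak F$ is tall, then $X_{\mathfrak F}$ is well-filtered.
\item If $\mathfrak F$ is Fr\'echet, then all finite powers of $X_{\mathfrak F}$ are Fr\'echet.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be nonempty and compact, $m=\min K$ and $A\in\mathcal F_m$. The open sets $N(m,A)\cup\{j\}$, $j\in K$, cover $K$, so $K\setminus A$ is finite.

Suppose that $X_{\mathfrak F}$ is not well-filtered. Intersecting with a closed set, we get a filtered family of nonempty compact sets with empty intersection. It contains sets $K_0\supseteq K_1\supseteq\cdots$ with $\min K_n\ge n$. Pick $x_n\in K_n$. If $A\in\mathcal F_n$, then $K_n\setminus A$ is finite and $x_j\in K_n$ for $j\ge n$. So $\{x_n:n<\omega\}$ is a pseudo-intersection of $\bigcup_n\mathcal F_n$, a contradiction.

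(2) Let $(m_1,\ldots,m_k)$ be in the closure of $Y\subseteq X_{\mathfrak F}^k$. After splitting $Y$ into finitely many parts, we may assume that $J=\{i:y_i\ne m_i\}$ is the same for all $y\in Y$. If $J=\emptyset$, use a constant sequence. Otherwise the projection of $Y$ to $\omega^J$ meets every box $\prod_{i\in J}A_i$ with $A_i\in\mathcal F_{m_i}$, because it meets $\prod_{i\in J}N(m_i,A_i)$. The sequence given by the definition lifts to a sequence in $Y$ converging to $(m_1,\ldots,m_k)$.
\end{proof}

\begin{example}
Let $\mathcal F$ be generated by the cofinite sets and a filter base of $\mathfrak p$ infinite sets with no pseudo-intersection. The constant chain $\mathcal F_n=\mathcal F$ gives a countable well-filtered non-sober $T_1$ space of character at most $\mathfrak p$. So the bound $\mathfrak p$ in Corollary \ref{classes} is optimal.
\end{example}

\begin{theorem}\label{equiv}
The following statements are equivalent in ZFC:
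\begin{enumerate}[\rm (1)]
\item Some $T_0$ space has Fr\'echet finite powers and a non-Fr\'echet countable power.
\item There is a tall Fr\'echet filter chain.
\item Some countable well-filtered non-sober $T_1$ space has Fr\'echet finite powers.
\item Some non-sober $\omega$-well-filtered $d$-space has Fr\'echet finite powers.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (3) is Lemma \ref{chainspace}, (3) $\Rightarrow$ (4) is clear, and (4) $\Rightarrow$ (1) follows from Theorem \ref{main}.

(1) $\Rightarrow$ (2): Let $Z$ be as in (1). Take $Y\subseteq Z^\omega$ and $z\in\overline Y$ such that no sequence in $Y$ converges to $z$. For each $n$, choose a sequence in $Y$ converging to $z$ in the coordinates $0,\ldots,n$, and let $D$ be the countable set of all terms of these sequences. Let $\mathcal G_n$ be the filter on $D$ generated by the sets
$$\{y\in D:y_i\in U_i\text{ for all }i\le n\},\qquad U_i\text{ a neighborhood of }z_i .$$
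These filters are proper and increasing. If there were points $y^n\in\bigcap\mathcal G_n$ for all $n$, we would have $y^n\to z$. So $\bigcap\mathcal G_N=\emptyset$ for some $N$. Then $\mathcal G_N$ contains the cofinite subsets of $D$, and $D$ is infinite. Identify $D$ with $\omega$ and put $\mathcal F_n=\mathcal G_{N+n}$.

This chain is tall, since an injective enumeration of a pseudo-intersection would converge to $z$. Given $n_1,\ldots,n_k$, let
$$\pi:D^k\longrightarrow Z^{N+n_1+1}\times\cdots\times Z^{N+n_k+1}$$
be the product of the projections to the initial coordinates, and let $z^*$ be the tuple of the corresponding projections of $z$. If $E\subseteq D^k$ meets all boxes, then $z^*\in\overline{\pi(E)}$. A sequence in $\pi(E)$ converging to $z^*$ lifts to the required sequence in $E$. So the chain is Fr\'echet.
\end{proof}

Gruenhage \cite{Gr78} constructed a space as in (1) under Martin's axiom. For completeness we verify (2) directly by the usual recursion with almost disjoint sets.

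\begin{corollary}\label{pc}
Assume $\mathfrak p=\mathfrak c$. Then there is a countable well-filtered non-sober $T_1$ space all of whose finite powers are Fr\'echet.
\end{corollary}

\begin{proof}
We build an almost disjoint family $\mathcal A$ of infinite subsets of $\omega$, each with a color in $\omega$. At any stage, $\mathcal F_n$ denotes the filter generated by the cofinite sets and the complements of the members of color at most $n$. Start with a countably infinite family of color $0$. As the family is infinite, these filters are always proper.

List all tuples $(Y,n_1,\ldots,n_k)$ with $Y\subseteq\omega^k$ in order type $\mathfrak c$, and treat them in turn. If $Y$ misses a box $A_1\times\cdots\times A_k$ with $A_i\in\mathcal F_{n_i}$, do nothing. Otherwise the traces of these boxes on $Y$ are infinite and generate a filter with a base of size less than $\mathfrak p$. A pseudo-intersection gives a sequence in $Y$ whose $i$th coordinate is eventually in each member of the current $\mathcal F_{n_i}$; in particular it tends to infinity.

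For $i=1,\ldots,k$ in turn, let $S_i$ be the set of $i$th coordinates of the sequence. If $S_i$ has infinite intersection with a current member $a$ of the family, pass to the subsequence whose $i$th coordinates lie in $a$. Otherwise add $S_i$ to the family with color $1+\max(n_1,\ldots,n_k)$. In both cases the $i$th coordinates end up inside a member of color greater than $n_i$. By almost disjointness, they are eventually in each member of the final $\mathcal F_{n_i}$.

Thus the final chain is Fr\'echet. Treating $(S,0)$ for an infinite $S\subseteq\omega$ ensures that $S\cap a$ is infinite for some $a\in\mathcal A$. As $\omega\setminus a\in\bigcup_n\mathcal F_n$, the chain is tall. Apply Theorem \ref{equiv}.
\end{proof}

\begin{question}
Are the statements of Theorem \ref{equiv} provable in ZFC?
\end{question}

\section{Well-filtered Fr\'echet spaces that are not sober}

In this section we work in ZFC. Van Douwen \cite{vD} constructed an irreducible Fr\'echet space with unique sequential limits. Our first example is another such space, with the additional property that its countable subspaces are metrizable. It shows that, in the last case of Corollary \ref{classes}, countable tightness of $X\times X$ cannot be weakened to that of $X$.

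\begin{theorem}\label{zfc}
There is a well-filtered, non-sober, Fr\'echet $T_1$ space $X$ of cardinality $\omega_1$ in which compact sets are closed and countable subspaces are metrizable.
\end{theorem}

\begin{proof}
Fix injections $e_\beta:\beta\to\omega$ $(\beta<\omega_1)$ such that $e_\beta$ and $e_\gamma$ differ at only finitely many points of $\beta$ when $\beta<\gamma$ (see \cite[Chapter II, Section 5]{Kunen}). Put $X=\omega_1\times\omega$ and $X_\beta=\beta\times\omega$. For $1\le\xi<\omega_1$ choose distinct points $u_\xi,v_\xi\in X_\xi$, so that each pair of distinct points of $X$ equals $(u_\xi,v_\xi)$ for uncountably many $\xi$. For $1\le\xi<\beta$ put
$$p_\beta(\xi,n)=\begin{cases}u_\xi,& n=e_\beta(\xi),\\ v_\xi,& n\ne e_\beta(\xi).\end{cases}$$
This map lowers the first coordinate, so it is the parent map of a forest on $X_\beta$. Let the \emph{cone} $T_\beta(x)$ consist of $x$ and all its descendants. Give $X_\beta$ the topology generated by the cones and their complements. It is second countable, zero-dimensional and Hausdorff, hence metrizable. Every neighborhood of $x$ contains all but finitely many children of $x$, since this holds for the generating sets.

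Claim 1: If $\beta<\gamma$, then $X_\beta$ is a closed subspace of $X_\gamma$.

Suppose that the parent of a single point $w$ is changed, still lowering the first coordinate. The cone of $x$ is unchanged if $x\in T(w)$. Otherwise it becomes $T(x)\cup T(w)$ or $T(x)\setminus T(w)$. By symmetry, the Boolean algebra generated by the cones stays the same. Now $p_\beta$ and the restriction of $p_\gamma$ to $X_\beta$ differ at finitely many points, so they give the same topology. For $x\in X_\beta$, the set $T_\gamma(x)\cap X_\beta$ is the cone of $x$ for that restriction. For $x\notin X_\beta$, it is empty. This proves the claim.

Call a subset of $X$ closed if its trace on each $X_\beta$ is closed. By Claim 1, each $X_\beta$ is a closed subspace of $X$. So $X$ is $T_1$ and its countable subspaces are metrizable. For $A\subseteq X$, the increasing union $\bigcup_\beta\overline{A\cap X_\beta}$ agrees with one of its terms on any countable set. It is therefore closed, and equals $\overline A$. Hence $X$ is Fr\'echet. If $K$ is compact, then each $K\cap X_\beta$ is compact in the metrizable space $X_\beta$, so $K$ is closed. It follows that $X$ is well-filtered.

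Claim 2: $X$ is irreducible, and hence not sober.

Suppose that $U,V$ are disjoint open sets with $u\in U$ and $v\in V$. Put $W=\{\xi:(u_\xi,v_\xi)=(u,v)\}$ and
$$W_n=\{\xi\in W: U\cap(\{\xi\}\times\omega)=\{(\xi,n)\}\}.$$
Let $\beta$ be such that $u,v\in X_\beta$. All but finitely many $p_\beta$-children of $u$ lie in $U$, and all but finitely many $p_\beta$-children of $v$ lie in $V$. Hence
\begin{equation}\label{almost}
\xi\in W_{e_\beta(\xi)}\quad\text{for all but finitely many }\xi\in W\cap\beta .
\end{equation}
So the disjoint sets $W_n$ cover all but finitely many points of the uncountable set $W$, and some $W_n$ is infinite. Choose $\beta$ so large that $W_n\cap\beta$ is infinite. By \eqref{almost}, $e_\beta$ takes the value $n$ infinitely often, a contradiction.
\end{proof}

The non-sober Fr\'echet Scott space of \cite{He3} contains a sequence converging to all its points and has no greatest element. By Lemma \ref{key}, it is not well-filtered. We now turn the space above into a well-filtered example.

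\begin{theorem}\label{zfcdcpo}
There is a dcpo $P$ such that $\Sigma P$ is Fr\'echet and well-filtered, but not sober.
\end{theorem}

\begin{proof}
Let $X$ and $X_\beta$ be as above. Let $N$ be the set of triples $(\beta,x,k)$ with $x\in X_\beta$ and $k<\omega$. For each $\beta$ and $x\in X_\beta$, fix a decreasing base $(B(\beta,x,k))_{k<\omega}$ of clopen neighborhoods of $x$ in $X_\beta$. Put $B(y)=\{y\}$ for $y\in X$. All these sets are closed in $X$. On the disjoint union $P=X\cup N$, let $p\le q$ hold exactly in the following cases:
\begin{enumerate}[\rm (a)]
\item $q\in X$ and $q\in B(p)$;
\item $p=(\beta,x,k)$ and $q=(\beta,x,l)$ with $k\le l$;
\item $p=(\gamma,x,k)$ and $q=(\beta,y,l)$ with $\beta<\gamma$, $k\le l$ and $B(q)\subseteq B(p)$.
\end{enumerate}
This is a partial order, and $X$ is its set of maximal elements.

Let $D$ be directed with no greatest element. Then $D\subseteq N$. Take $(\beta,x,k)\in D$ with $\beta$ least. The members of $D$ above it form an infinite subset of the chain $C_{\beta,x}=\{(\beta,x,l):l<\omega\}$, and the only upper bound of such a subset is $x$. So $P$ is a dcpo, and a lower set $G$ is Scott closed if and only if $C_{\beta,x}\subseteq G$ always implies $x\in G$.

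Claim 1: $\Sigma P$ is Fr\'echet.

For $A\subseteq P$, put $A^*=\{x\in X:C_{\beta,x}\subseteq\da A\text{ for some }\beta\}$. If $C_{\beta,x}\subseteq\da A$, then any $a_k\in A$ with $a_k\ge(\beta,x,k)$ converge to $x$. So each point of $G=\da(A\cup A^*)$ is a limit of a sequence in $A$, and it suffices to show that $G$ is closed.

Let $C_{\beta,x}\subseteq G$. If $C_{\beta,x}\subseteq\da A$, then $x\in A^*$. Otherwise, for all large $k$ there is $y_k\in A^*\cap B(\beta,x,k)$, and $y_k\to x$ in $X$. Choose $\beta_k$ with $C_{\beta_k,y_k}\subseteq\da A$, and choose $\gamma$ greater than $\beta$ and all $\beta_k$. For each $m$, the open subset $B(\gamma,x,m)$ of $X_\gamma$ contains some $y_k$. It therefore contains $B(\beta_k,y_k,l)$ for some $l\ge m$. By (c), $(\gamma,x,m)\le(\beta_k,y_k,l)\in\da A$. Hence $C_{\gamma,x}\subseteq\da A$, and again $x\in A^*$.

Claim 2: $\Sigma P$ is not sober.

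For $T\subseteq X$, we have $C_{\beta,x}\subseteq\da T$ if and only if $x\in\overline{T\cap X_\beta}$, with the closure taken in $X$. It follows that $\da T$ is Scott closed when $T$ is closed in $X$, and that Scott closed sets have closed traces on $X$. Thus $X$ is a subspace of $\Sigma P$, and it is dense because $P=\da X$. So $\Sigma P$ is irreducible and has no greatest element.

Claim 3: If $K\in\mk(\Sigma P)$, then $K\cap X$ is closed in $X$.

Let $y_n\in K\cap X$ converge to $y\in X$. The sets $T_m=\{y\}\cup\{y_n:n\ge m\}$ are compact, hence closed in $X$. The Scott closed sets $\da T_m$ decrease and meet $K$, so some $p\in K$ lies in all of them. The closed set $B(p)$ meets every $T_m$, and therefore contains $y$. Thus $p\le y$ and $y\in K$. The claim follows because $X$ is Fr\'echet.

Claim 4: $\Sigma P$ is well-filtered.

Let $\mathcal Q\subseteq\mk(\Sigma P)$ be filtered, and let $G$ be a closed set meeting all its members. By Lemma \ref{rudin}, we may assume that $G$ is minimal with this property, and so irreducible. If $G$ has a maximal element $p\in N$, then $G\setminus\{p\}$ is closed. Irreducibility gives $G=\da p$, and then $p\in\bigcap\mathcal Q$.

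Otherwise $G=\da(G\cap X)$, so every member of $\mathcal Q$ meets $G\cap X$. For $K\in\mathcal Q$, the set $\da(K\cap G\cap X)$ is closed by Claim 3 and the proof of Claim 2. It meets all members of $\mathcal Q$, since $\mathcal Q$ is filtered. By minimality it equals $G$, so $G\cap X\subseteq K$. In both cases $G$ meets $\bigcap\mathcal Q$.
\end{proof}

\end{document}
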